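\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\d}{\,{\rm d}}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\M}{\mathcal M_+}

\begin{document}

\title[Optimal spaces and supremum operators]{Optimal function spaces and supremum operators: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Kub\'i\v cek, which extends work of Kerman and Pick, characterizes the optimal rearrangement-invariant domain and target spaces of the Hardy operator attached to an isoperimetric profile by the boundedness of two supremum operators, and gives explicit formulas for the optimal norms. We give a short proof that uses no interpolation theory. Both sufficiency statements and both formulas come from one elementary estimate for the oscillation $f^{**}-f^*$. The proof also needs fewer assumptions on the profile than the original one.
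\end{abstract}

\maketitle

\section{Introduction}

Sobolev embeddings have been studied through isoperimetric inequalities since the 1960s; see \cite{Ma}. In the form given to this method by Cianchi, Pick and Slav\'ikov\'a \cite{CPS}, embeddings on a domain with isoperimetric profile $I$ follow from the boundedness of the operator
\[
H_If(t)=\int_t^1\frac{f(s)}{I(s)}\d s,\quad t\in(0,1),
\]
and of its iterates. For important classes of domains the implication can be reversed. One therefore wants to know the smallest rearrangement-invariant (r.i.) space $Y_X$ into which $H_I$ maps a given r.i.\ space $X$, and the largest r.i.\ space $X_Y$ which it maps into a given $Y$.

The general descriptions of these spaces, which go back to \cite{EKP}, are implicit. For $I(t)=t^{1-m/n}$, Kerman and Pick \cite{KP06,KP09} found that the operators
\[
S_If(t)=\frac1{I(t)}\sup_{0<s\le t}I(s)f^*(s),\qquad
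T_If(t)=\frac{I(t)}t\sup_{t\le s<1}\frac s{I(s)}f^*(s)
\]
decide which spaces are optimal and lead to explicit norms. Kub\'i\v cek \cite{Ku} carried this over to other profiles. Our aim is to give a direct proof of his main theorem.

Throughout, $I$ is \emph{quasiconcave}, by which we mean an increasing bijection of $(0,1)$ onto itself such that $I(t)/t$ is nonincreasing. We consider the conditions that, for some constants $a,b\ge1$,
\begin{align}
\int_0^t\frac{I(s)}s\d s&\le a\,I(t),\quad t\in(0,1),\label{A}\\
\int_0^t\frac{\d s}{I(s)}&\le b\,\frac t{I(t)},\quad t\in(0,1).\label{B}
\end{align}
The first result needs neither of them. It is \cite[Theorem 1.1]{Ku}, where \eqref{A} is assumed. It is a by-product of our lemmas and is not used in the proof of the main theorem.

\begin{thm}\label{thm:first}
For every quasiconcave $I$ and every r.i.\ space $X$,
\[
\|f\|_{Y_X}\approx\sup_{\|S_Iu\|_{X'}\le1}\int_0^1I(t)u^*(t)\d(-f^*)(t)+\|f\|_1,\quad f\in\M.
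\]
\end{thm}

Here $\M$ is the set of nonnegative measurable functions on $(0,1)$. An expression containing the term $\|f\|_1$ is understood to be infinite when $f\notin L^1$. The main theorem is the following.

\begin{thm}\label{thm:main}
Let $I$ be a quasiconcave function satisfying \eqref{B}.

\textup{(i)} An r.i.\ space $X$ is the optimal domain of $H_I$ for some r.i.\ target if and only if $S_I$ is bounded on $X'$. For such $X$,
\begin{equation}\label{target}
\|f\|_{Y_X}\approx\left\|\frac{I(t)}t\bigl(f^{**}(t)-f^*(t)\bigr)\right\|_X+\|f\|_1,\quad f\in\M.
\end{equation}

\textup{(ii)} Suppose that \eqref{A} holds as well. An r.i.\ space $Y$ is the optimal target of $H_I$ for some r.i.\ domain if and only if $T_I$ is bounded on $Y'$. For such $Y$, the space $X_Y$ exists and
\begin{equation}\label{domain}
\|f\|_{X_Y}\approx\left\|\int_t^1\frac{f^*(s)}{I(s)}\d s\right\|_Y,\quad f\in\M.
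\end{equation}
\end{thm}

In \cite[Theorem 1.2]{Ku} this is proved for $I$ in a class $\mathcal Q$, defined by \eqref{A}, \eqref{B} and two further conditions. Theorem~\ref{thm:main} thus contains that result, and Remark~\ref{rem:Q} shows that it covers more profiles.

The proof in \cite{Ku} relies on $K$-functionals of couples of quasi-Banach spaces, on interpolation theorems, on Theorem~\ref{thm:first}, and on Sinnamon's duality theorem for the level function. The closest later work is that of Mart\'in \cite{Mar}, which bears on part (i). He shows that the right-hand side of \eqref{target} is equivalent to an r.i.\ norm exactly when $S_I$ is bounded on $X'$, and that it then describes the optimal target. His hypotheses on the profile are concavity of $t/I(t)$, \eqref{B} and \eqref{C} below, so \eqref{target} was already known outside $\mathcal Q$. His method rests on the Aronszajn--Gagliardo extremal spaces and on the Calder\'on property of a Marcinkiewicz couple.

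We use only Fubini's theorem and the basic facts on rearrangements and associate spaces listed in Section~\ref{sec:prelim}. Put
\[
O_If(t)=\frac{I(t)}t\bigl(f^{**}(t)-f^*(t)\bigr).
\]
This operator is almost inverse to $H_I$. As a result, if $H_I\colon X\to Y$ and $O_I\colon Y\to X$, then each of the two spaces is optimal for the other and both \eqref{target} and \eqref{domain} hold (Proposition~\ref{prop:pair}). In both parts of the theorem, the boundedness of $O_I$ comes from the same short estimate (Lemma~\ref{lem:osc}). This estimate and this reduction are what the present paper contributes. The necessity statements follow from pointwise inequalities.

Several ingredients are known, although we prove all that we use. Lemma~\ref{lem:G}(ii) is a case of \cite[Theorem 9.5]{CPS}. The use of a concave majorant, the norm $\|S_I(u^{**})\|_{X'}$, Lemma~\ref{lem:G}(i), and the two halves of Lemma~\ref{lem:T} occur, in some form, in \cite[Theorems 3.11, 3.12, 4.15 and Lemmas 4.6, 4.9]{Ku}. The identity \eqref{inv1} is classical and is a basic tool in \cite{MMP}. The computation \eqref{inv2} is in both \cite{Ku} and \cite{Mar}.

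Section~\ref{sec:prelim} fixes the background, and Section~\ref{sec:sup} contains three lemmas on supremum operators. The theorems are proved in Section~\ref{sec:opt}. Section~\ref{sec:sob} recalls what they say about Sobolev embeddings.

\section{Preliminaries}\label{sec:prelim}

All functions belong to $\M$, and integrals without limits are taken over $(0,1)$. The constants in $\lesssim$ and $\approx$ may depend on $I$ and on the spaces, but not on the functions. From now on we drop the subscript $I$ from all operators.

\subsection{Rearrangement-invariant spaces}
The facts in this subsection can be found in \cite[Chapters 1 and 2]{BS}. We write $f^*$ for the right-continuous nonincreasing rearrangement of $f$, and $f^{**}(t)=\frac1t\int_0^tf^*$. The map $f\mapsto f^{**}$ is subadditive, $f_n\nearrow f$ implies $f_n^*\nearrow f^*$, and
\begin{equation}\label{HL}
\int f^*u^*=\sup\left\{\int fv:\ v^*=u^*\right\}.
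\end{equation}

An \emph{r.i.\ norm} is a functional $\|\cdot\|_X\colon\M\to[0,\infty]$ which is positively homogeneous, monotone, continuous along increasing sequences, dependent only on $f^*$, and subadditive, and which satisfies $\|1\|_X<\infty$ and $\|f\|_1\lesssim\|f\|_X$. For the norms constructed below the first four properties are immediate, and we check only the last three. The associate norm $\|u\|_{X'}=\sup_{\|f\|_X\le1}\int fu$ is again an r.i.\ norm. One has $X''=X$,
\[
\|f\|_X=\sup_{\|u\|_{X'}\le1}\int f^*u^*,
\]
and $X\emb Y$ if and only if $Y'\emb X'$.

For $f\in L^1$ let $\nu_f=\mathrm d(-f^*)$ be the measure on $(0,1)$ with $\nu_f((r,t])=f^*(r)-f^*(t)$. Fubini's theorem gives
\begin{align}
Of(t)&=\frac{I(t)}{t^2}\int_{(0,t]}s\d\nu_f(s),\label{nu1}\\
\int f^*g&=\int\left(\int_0^sg\right)\mathrm d\nu_f(s)+f^*(1-)\int g.\label{nu2}
\end{align}

\subsection{Properties of isoperimetric functions}
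A quasiconcave $I$ is continuous and satisfies $t\le I(t)\le1$. Condition \eqref{B} implies
\begin{equation}\label{C}
\int_s^1\frac{I(t)}{t^2}\d t\le b^2\,\frac{I(s)}s,\quad s\in(0,1).
\end{equation}
Indeed, $\Psi(t)=\int_0^t1/I$ lies between $t/I(t)$ and $bt/I(t)$. Hence $I(t)/t^2\le b^2\Psi'(t)/\Psi(t)^2$, and the integral is at most $b^2/\Psi(s)\le b^2I(s)/s$.

\subsection{Optimal spaces}
Let $H\colon X\to Y$ be bounded. We call $Y$ the \emph{optimal target} for $X$ if $Y\emb Z$ for every r.i.\ space $Z$ with $H\colon X\to Z$. We call $X$ the \emph{optimal domain} for $Y$ if $Z\emb X$ for every r.i.\ space $Z$ with $H\colon Z\to Y$. Optimal spaces are unique up to equivalence of norms.

Put $Rg(t)=\frac1{I(t)}\int_0^tg$. Since $Hh$ is nonincreasing, Fubini's theorem yields
\begin{equation}\label{dual1}
\|Hh\|_Y=\sup_{\|g\|_{Y'}\le1}\int g^*\,Hh=\sup_{\|g\|_{Y'}\le1}\int h\,Rg^*.
\end{equation}
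Consequently,
\begin{equation}\label{dual2}
H\colon X\to Y\iff\|Rg^*\|_{X'}\lesssim\|g\|_{Y'},\quad g\in Y'.
\end{equation}
The functional $g\mapsto\|Rg^*\|_{X'}$ is an r.i.\ norm, because $Rg^*(t)=tg^{**}(t)/I(t)$ is subadditive in $g$, $R1\le1$, and $Rg^*(t)\ge t\|g\|_1$. So \eqref{dual2} gives the well-known fact that $Y_X$ exists and
\begin{equation}\label{YX}
\|g\|_{Y_X'}=\|Rg^*\|_{X'}.
\end{equation}

\section{Operators involving suprema}\label{sec:sup}

We compare $S$ and $T$ pointwise with $R$ and with its nonincreasing envelope
\[
Gg(t)=\sup_{t\le s<1}Rg^*(s).
\]
For $g\in L^1$, the function $Gg$ is continuous and nonincreasing, and $Rg^*\le Gg\le\|g\|_1/I$. Note also that $S$ is monotone and $u^*\le Su$.

\begin{lemma}\label{lem:S}
\textup{(i)} If \eqref{B} holds, then $u^{**}\le S(u^{**})\le b\,Su$ for every $u\in\M$.

\textup{(ii)} For every bounded $u$ there is a nonincreasing $g\in L^1$ with $Su\le Rg\le2Su$.
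\end{lemma}

\begin{proof}
Put $\varphi=I\cdot Su$.

(i) We have $u^*\le\varphi(t)/I$ on $(0,t]$. By \eqref{B}, $I(s)u^{**}(s)\le b\varphi(t)$ for $s\le t$. Take the supremum over $s$.

(ii) As $u^*$ is nonincreasing, $\varphi(t)=\sup_{0<s<1}\min\{I(s),I(t)\}u^*(s)$. Thus $\varphi$ is nondecreasing, $\varphi(t)/t$ is nonincreasing, and $\varphi\le\|u\|_\infty I$. The nondecreasing concave function $\psi(t)=\inf_{0<r<1}(1+t/r)\varphi(r)$ therefore satisfies $\varphi\le\psi\le2\varphi$ and $\psi(0+)=0$. Take $g=\psi'$.
\end{proof}

\begin{lemma}\label{lem:G}
Let $g\in L^1$. Then

\textup{(i)} $S(Gg)=Gg$;

\textup{(ii)} $\|Gg\|_X\le6\|Rg^*\|_X$ for every r.i.\ space $X$.
\end{lemma}

\begin{proof}
(i) We have $(Gg)^*=Gg$, and
\[
I(t)Gg(t)=\sup_{0<s<1}\min\left\{1,\frac{I(t)}{I(s)}\right\}\int_0^sg^*
\]
is nondecreasing in $t$.

(ii) Put $v=Rg^*$ and let $t\le s$. Since $g^*$ is nonincreasing and $I$ is increasing, $v\ge v(s)/2$ on $[s/2,s]$, an interval longer than $t/3$. Hence $v(s)\le2v^*(t/3)$, and so $Gg(t)\le2v^*(t/3)$. The function $v^*(\cdot/3)$ is equimeasurable with a sum of three translates of $v^*\chi_{(0,1/3)}$, so its norm is at most $3\|v\|_X$.
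\end{proof}

\begin{lemma}\label{lem:T}
If \eqref{A} holds, then $Gg\approx R(Tg)$ pointwise for $g\in L^1$.
\end{lemma}

\begin{proof}
Fix $t$ and put $\tau=\sup_{t\le r<1}rg^*(r)/I(r)$. The function $Tg$ is nonincreasing, so $\tau=t\,Tg(t)/I(t)\le R(Tg)(t)$. Moreover, $g^*\le Tg$. For $s\ge t$, condition \eqref{A} gives
\[
Rg^*(s)\le Rg^*(t)+\frac\tau{I(s)}\int_t^s\frac{I(r)}r\d r\le(1+a)R(Tg)(t).
\]
Thus $Gg\le(1+a)R(Tg)$.

Conversely, $\tau\le Gg(t)$ because $rg^*(r)\le\int_0^rg^*$. For $s\le r\le t$, write $r=s+(r-s)$ and use that $g^*/I$ is nonincreasing to get $rg^*(r)/I(r)\le sg^*(s)/I(s)+\int_s^tg^*/I$. Therefore
\[
Tg(s)\le g^*(s)+\frac{I(s)}s\left(\int_s^t\frac{g^*}I+Gg(t)\right),\quad s\in(0,t).
\]
Integrating over $(0,t)$, with Fubini's theorem and \eqref{A}, we obtain
\[
\int_0^tTg\le(1+a)\int_0^tg^*+aI(t)Gg(t)\le(1+2a)I(t)Gg(t).\qedhere
\]
\end{proof}

\section{Optimality of function spaces}\label{sec:opt}

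\subsection{Optimal target space}
This subsection is not needed for the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:first}]
We may assume that $f\in L^1$. Let $\|g\|_{Y_X'}\le1$ and put $u=Gg$. Then $\|Su\|_{X'}\le6$ by Lemma~\ref{lem:G} and \eqref{YX}, while \eqref{nu2} gives $\int f^*g^*\le\int Iu^*\d\nu_f+\|f\|_1\|g\|_1$. As $\|g\|_1\lesssim1$, this proves ``$\lesssim$''.

Conversely, let $u$ be bounded with $\|Su\|_{X'}\le1$, and take $g$ from Lemma~\ref{lem:S}(ii). Then $u^*\le Rg$ and $\|g\|_{Y_X'}\le2$, so \eqref{nu2} gives $\int Iu^*\d\nu_f\le\int f^*g\le2\|f\|_{Y_X}$. Monotone convergence extends this to unbounded $u$. Finally, $\|f\|_1\lesssim\|f\|_{Y_X}$.
\end{proof}

\subsection{The oscillation operator}
The function $Of$ need not be monotone, so we test it against arbitrary functions and not only against nonincreasing ones.

\begin{lemma}\label{lem:osc}
Assume \eqref{B}. If $f,g,u\in L^1$ and $Su\le Rg$, then
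\[
\int(Of)^*u^*\le b^3\int f^*g.
\]
\end{lemma}

\begin{proof}
The hypothesis on $u$ involves only $u^*$, so by \eqref{HL} it suffices to bound $\int Of\cdot u$. Fix $s$. We have $u\le u^*(s)+(u-u^*(s))_+$, and the last function has integral $s(u^{**}(s)-u^*(s))$. By \eqref{C} and the monotonicity of $I(t)/t^2$,
\[
s\int_s^1\frac{I(t)}{t^2}u(t)\d t\le b^2I(s)u^*(s)+I(s)\bigl(u^{**}(s)-u^*(s)\bigr)\le b^2I(s)u^{**}(s).
\]
By Lemma~\ref{lem:S}(i) and the hypothesis, the right-hand side is at most $b^3\int_0^sg$. Now integrate with respect to $\mathrm d\nu_f(s)$. The left-hand side becomes $\int Of\cdot u$ by \eqref{nu1}, and the bound becomes at most $b^3\int f^*g$ by \eqref{nu2}.
\end{proof}

\begin{prop}\label{prop:pair}
Let $X$ and $Y$ be r.i.\ spaces such that $H\colon X\to Y$ and
\begin{equation}\label{Obound}
\|Of\|_X\lesssim\|f\|_Y,\quad f\in Y.
\end{equation}
Then $Y=Y_X$, $X=X_Y$, and \eqref{target} and \eqref{domain} hold.
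\end{prop}

\begin{proof}
Let $f\in L^1$. Since $(f^{**})'(t)=-(f^{**}(t)-f^*(t))/t$ a.e.,
\begin{equation}\label{inv1}
f^*\le f^{**}=H(Of)+\|f\|_1.
\end{equation}
If $Z$ is an r.i.\ space with $H\colon X\to Z$, it follows that
\[
\|f\|_Z\lesssim\|Of\|_X+\|f\|_1\lesssim\|f\|_Y.
\]
Hence $Y=Y_X$, and the choice $Z=Y$ gives \eqref{target}.

Next, suppose that $Hh^*\in Y$. By \eqref{nu1},
\begin{equation}\label{inv2}
O(Hh^*)(t)=\frac{I(t)}{t^2}\int_0^ts\,\frac{h^*(s)}{I(s)}\d s\ge\frac{h^*(t)}2.
\end{equation}
So \eqref{Obound} gives $\|h\|_X\lesssim\|Hh^*\|_Y$, an inequality which is trivial when $Hh^*\notin Y$. If $Z$ is an r.i.\ space with $H\colon Z\to Y$, it follows that
\[
\|h\|_X\lesssim\|Hh^*\|_Y\lesssim\|h\|_Z.
\]
Hence $X=X_Y$, and the choice $Z=X$ gives \eqref{domain}.
\end{proof}

\subsection{Optimality and supremum operators}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Sufficiency in \textup{(i)}, and \eqref{target}.} Let $S$ be bounded on $X'$ and put $Y=Y_X$. Given a bounded $u$, take $g$ from Lemma~\ref{lem:S}(ii). By \eqref{YX}, $\|g\|_{Y'}\le2\|Su\|_{X'}\lesssim\|u\|_{X'}$. Lemma~\ref{lem:osc} therefore gives
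\[
\int(Of)^*u^*\lesssim\int f^*g\lesssim\|f\|_Y\|u\|_{X'},\quad f\in Y.
\]
By monotone convergence this holds for all $u\in X'$. Thus \eqref{Obound} holds, and Proposition~\ref{prop:pair} applies.

\smallskip
\emph{Sufficiency in \textup{(ii)}, and \eqref{domain}.} Let $T$ be bounded on $Y'$ and put
\[
\|h\|_X=\sup_{\|g\|_{Y'}\le1}\int h^*\,Gg.
\]
This is an r.i.\ norm: it is subadditive by \eqref{HL}, $\|1\|_X<\infty$ because $Gg\le\|g\|_1/I$ and $1/I\in L^1$, and $\|h\|_1\lesssim\|h\|_X$ because $G1=1$. Since $Rg^*\le Gg$, formulas \eqref{dual1} and \eqref{HL} show that $H\colon X\to Y$. By Lemmas~\ref{lem:G}(i) and~\ref{lem:T}, $S(Gg)=Gg\lesssim R(Tg)$. Lemma~\ref{lem:osc}, with $u=Gg$ and a multiple of $Tg$ in place of $g$, gives
\[
\int(Of)^*\,Gg\lesssim\int f^*\,Tg\lesssim\|f\|_Y\|g\|_{Y'},\quad f\in Y,\ g\in Y'.
\]
Thus \eqref{Obound} holds, and Proposition~\ref{prop:pair} applies again.

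\smallskip
\emph{Necessity in \textup{(i)}.} Let $X$ be the optimal domain for $Y$ and put $\|u\|_W=\|S(u^{**})\|_{X'}$. This is an r.i.\ norm, since $u\mapsto S(u^{**})$ is subadditive, $S1=1$, and $S(u^{**})\ge u^*$. For $g\in Y'$, Lemmas~\ref{lem:S}(i) and~\ref{lem:G} together with \eqref{dual2} yield
\[
\|Rg^*\|_W\le b\|S(Gg)\|_{X'}=b\|Gg\|_{X'}\lesssim\|Rg^*\|_{X'}\lesssim\|g\|_{Y'}.
\]
By \eqref{dual2}, $H\colon W'\to Y$. Optimality gives $W'\emb X$, that is, $X'\emb W$. Hence $\|Su\|_{X'}\le\|u\|_W\lesssim\|u\|_{X'}$.

\smallskip
\emph{Necessity in \textup{(ii)}.} Let $Y=Y_X$ and $g\in Y'$. As $Tg$ is nonincreasing, \eqref{YX} and Lemmas~\ref{lem:T} and~\ref{lem:G}(ii) yield
\[
\|Tg\|_{Y'}\approx\|R(Tg)\|_{X'}\lesssim\|Gg\|_{X'}\lesssim\|Rg^*\|_{X'}\approx\|g\|_{Y'}.\qedhere
\]
\end{proof}

\begin{rem}\label{rem:Q}
The definition of $\mathcal Q$ in \cite{Ku} includes the inequality $(1-c)d\le c$, where $c$ and $d$ are the best constants in
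\[
c\,\frac{I(t)}{t^2}\le K(t):=c+\int_t^1\frac{I(s)}{s^3}\d s,\qquad F(t):=\int_t^1\frac{I(s)}{s^2}\d s\le d\,\frac{I(t)}t.
\]
This forces $I$ to be equivalent to a power. Indeed, the displayed inequalities say that $t^{1/c}K(t)$ is nondecreasing and $t^{1/d}F(t)$ is nonincreasing. Hence $t^{1-1/d}\lesssim I(t)\le t^{2-1/c}$ on $(0,\frac12)$, while $(1-c)d\le c$ means that $1-1/d\le2-1/c$. So $I(t)\approx t^{2-1/c}$.

By contrast, \eqref{A} and \eqref{B} hold whenever $I$ is smooth and $tI'(t)/I(t)$ stays in a compact subset of $(0,1)$. An example is $I(t)=t^\alpha(\log(A/t)/\log A)^\beta$ with $\alpha\in(0,1)$, $\beta\in\mathbb R$ and $A$ large. It does not belong to $\mathcal Q$ when $\beta\ne0$.
\end{rem}

\section{Applications to Sobolev embeddings}\label{sec:sob}

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a domain of measure one. Denote by $V^mX(\Omega)$ the space of $m$ times weakly differentiable functions whose $m$-th order gradient belongs to $X(\Omega)$. Let $\alpha\in[1-\frac1n,1)$ and $m\in\mathbb N$ satisfy $m(1-\alpha)<1$, and put
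\[
J(t)=t^{1-m(1-\alpha)}.
\]
The Maz'ya class $\mathcal J_\alpha$ consists of the domains whose isoperimetric function is bounded below by a multiple of $t^\alpha$ on $[0,\frac12]$. By \cite[Theorem 6.4]{CPS}, the embedding $V^mX(\Omega)\emb Y(\Omega)$ holds for all $\Omega\in\mathcal J_\alpha$ if and only if $H_J\colon X\to Y$. By \cite[Theorem 6.1]{CPS}, the same equivalence holds for each individual John domain, with $\alpha=1-\frac1n$.

The function $J$ satisfies \eqref{A} and \eqref{B}, so Theorem~\ref{thm:main} applies in both settings. The optimal domains in these embeddings are exactly the spaces $X$ with $S_J$ bounded on $X'$, and the optimal targets are exactly the spaces $Y$ with $T_J$ bounded on $Y'$. For such spaces the optimal partners are given by
\begin{align*}
\|f\|_{Y_X}&\approx\bigl\|t^{-m(1-\alpha)}\bigl(f^{**}(t)-f^*(t)\bigr)\bigr\|_X+\|f\|_1,\\
\|f\|_{X_Y}&\approx\left\|\int_t^1s^{m(1-\alpha)-1}f^*(s)\d s\right\|_Y.
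\end{align*}
This recovers the corresponding results of \cite[Section 5]{Ku} and, for Lipschitz domains, those of \cite[Theorem A]{KP09}.

\end{document}
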